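\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\etal}{\emph{et al.}\xspace}
\DeclareMathOperator{\VD}{VD}

\title{Simpler Time-Space Trade-offs for Triangulations\\ and Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $n$ sites in the plane are stored in a read-only array, and
that only $O(s)$ words of writable memory are available, where
$1 \leq s \leq n$. Korman~\etal showed that the vertices of the Voronoi
diagram can then be reported in $O((n^2/s)\log s + n\log s\log^* s)$
expected time, and Banyassady~\etal later achieved $O((n^2/s)\log s)$ time
deterministically. We give a simpler proof of the latter bound, and hence
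of the former. Every Voronoi vertex is the highest or the lowest point of
exactly one cell, so no cell has to be computed in full. The resulting
algorithm is one loop around one subroutine. It treats large and small
cells alike, and it never checks for duplicates. We also give a short proof
that some triangulation of the sites can be reported in
$O(n^2/s + n\log s)$ time, which covers the other main result of
Korman~\etal
\end{abstract}

\section{Introduction}

A device with little writable memory has to recompute what it cannot store.
A \emph{time-space trade-off} tells us how much this costs. Trade-offs for
read-only input were studied early on for sorting and
selection~\cite{MP80}. In computational geometry, Chan and Chen~\cite{CC07}
obtained them for convex hulls and linear programming, and
Asano~\etal~\cite{AMRW11} computed triangulations and Voronoi diagrams in
quadratic time with a constant number of variables.

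We use the standard model of this area. A set $S$ of $n \geq 3$ points in
the plane, called \emph{sites}, is given in arbitrary order in a read-only
array. For a parameter $s \in \{1, \dots, n\}$, an algorithm has a
workspace of $O(s)$ words with $\Theta(\log n)$ bits each, and it sends its
results to a write-only stream. Geometric predicates on a constant number
of sites take constant time. We write $\log x$ for $\max\{1, \log_2 x\}$,
and we assume without loss of generality that the sites have distinct
$x$-coordinates.\footnote{Rotate the coordinate system by an infinitesimal
angle. This amounts to comparing horizontal positions by the lexicographic
order of $(x,y)$, and heights by that of $(y,-x)$.}

Korman~\etal~\cite{KMR18} proved two trade-offs in this model. They report
a triangulation of $S$ in $O(n^2/s + n\log n\log s)$ time, by feeding a
polygon triangulation algorithm from several space-efficient heaps. They
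also report the vertices of the Voronoi diagram $\VD(S)$ in
$O((n^2/s)\log s + n\log s\log^* s)$ expected time, using two levels of
random sampling. Both bounds have been improved. A triangulation can be
found in $O(n^2/s + n\log s)$ time; see Ahn~\etal~\cite{ABOS17} and the
earlier thesis of Baraldo~\cite{Bar13}. For Voronoi diagrams,
Banyassady~\etal~\cite{BKM18} gave a deterministic algorithm with running
time $O((n^2/s)\log s)$. To our knowledge, its streamlined version
in~\cite{survey} is the simplest proof so far.

That algorithm walks around $s$ cells at once, and it finds the next edge
of each by batched ray shooting. A finished cell is replaced by a new one.
This becomes too slow when only a few large cells remain, so the edges
between those are computed in a separate phase, by clipping. Moreover, an
edge can be met from either of its cells and in either phase. To report it
only once, the algorithm identifies the large cells in a dry
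run~\cite{BKM18}, or it records the angle swept so far in each cell and
applies a reporting rule for each phase~\cite{survey}.

Our main contribution is a simpler proof of the $O((n^2/s)\log s)$ bound;
see Section~\ref{sec:voronoi}. We ask each cell only for its highest point
(and, in a mirrored run, for its lowest point). This produces every vertex
exactly once. More importantly, a walk that only has to reach the top of
its cell \emph{may skip edges}. We exploit this by passing the input
through the workspace cyclically, $s$ sites per round. Within
$\lceil n/s \rceil$ rounds, each cell meets the neighbor that defines its
topmost edge, and its walk is over, however large the cell may be. Thus we
need no ray shooting, no phase for large cells, and no reporting rules.

From Banyassady~\etal we keep the clipping routine (Lemma~\ref{lem:clip})
and the idea of working on $s$ cells at a time. Charging a vertex to a face
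in which it is highest or lowest is a classic device for counting the faces
of polytopes; see Seidel~\cite{Sei95}. What we add is its use for short-cutting
the walks, together with the cyclic schedule.

So that both results of~\cite{KMR18} are covered,
Section~\ref{sec:triang} gives a short proof of the known
$O(n^2/s + n\log s)$ bound for triangulations. The two sections are
independent, and they rely only on textbook results.

\section{A Time-Space Trade-Off for Triangulations}
\label{sec:triang}

We run Graham's scan in $x$-order~\cite{BCKO08}, but we store only the top
of its stack and recompute the rest on demand. Recomputing a stack in this
way is an idea of Barba~\etal~\cite{BKLSS15}, and the two subroutines below
follow the convex hull algorithm of Chan and Chen~\cite{CC07}.

Let $q_1, \dots, q_n$ be the sites from left to right. Let $U(q_i)$ be the
sequence of all sites on the upper hull of $\{q_1, \dots, q_i\}$, from left
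to right. If $v$ occurs in $U(q_i)$, then the prefix of $U(q_i)$ that ends
in $v$ is $U(v)$.

\begin{lemma}\label{lem:select}
Given a site, we can find and sort the $s$ sites that follow (or precede)
it in $x$-order, or all of them if there are fewer, in $O(n + s\log s)$
time and $O(s)$ space.
\end{lemma}

\begin{proof}
We read the input in groups of $s$ sites. After each group, we retain the
best $s$ candidates, using linear-time selection~\cite{BFPRT73} on at most
$2s$ sites. At the end, we sort them.
\end{proof}

\begin{lemma}\label{lem:refill}
Given $q_i$, we can find in $O(n + s\log s)$ time and $O(s)$ space a suffix
of $U(q_i)$ that has at most $s+1$ sites and starts with a site $q_j$,
$j \leq \max\{1, i-s\}$.
\end{lemma}

\begin{proof}
Let $B$ consist of $q_i$ and the (up to) $s-1$ sites before it. We get $B$
from Lemma~\ref{lem:select} and compute the sequence $H$ of sites on its
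upper hull. If $q_1 \in B$, we return $H$.

Otherwise, we scan the sites $z$ to the left of $B$. As long as $H$ has an
edge and $z$ is strictly above the line through the first edge, we delete
the first site of $H$. This takes $O(n)$ time in total. If $z$ is on or
below the line through an edge of $H$, then by concavity the same is true
for all later edges. Thus, none of $q_1, \dots, q_i$ is above the line
through a surviving edge, and what remains of $H$ is a suffix of $U(q_i)$.

Let $w$ be its first site. One more scan finds the predecessor $u$ of $w$
in $U(q_i)$: among the sites to the left of $w$, it minimizes the slope of
$uw$, with ties going to the site closest to $w$. We have $u \notin B$,
since otherwise $uw$ would have been an edge of $H$ and would have
survived. We return $u$, followed by $H$.
\end{proof}

\begin{theorem}\label{thm:triang}
For every $s \in \{1, \dots, n\}$, the edges of a triangulation of $S$ can
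be reported deterministically in $O(n^2/s + n\log s)$ time and $O(s)$
space.
\end{theorem}

\begin{proof}
We first recall the scan without a space bound. The stack starts with
$q_1$. For $i = 2, \dots, n$, we report $q_{i-1}q_i$. While the stack ends
with two sites $a, b$ such that $b$ is strictly below $aq_i$, we pop $b$
and report $aq_i$. Then we push $q_i$, and the stack equals $U(q_i)$. Each
pop places a triangle $abq_i$ on top of the current $x$-monotone chain, so
we triangulate the region between the path $q_1, \dots, q_n$ and the upper
hull. A mirrored run, which omits the edges of the path, handles the region
below.

Now cut the $x$-order into $k = \lceil n/s \rceil$ \emph{slabs} of $s$
sites each (the last one may be smaller), and process one slab per
\emph{phase}. At the start of a phase, we fetch its slab with
Lemma~\ref{lem:select}, and we forget the whole stack except for its top.
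Suppose that the scan needs two entries while only one, $v \neq q_1$, is
stored. The full stack is then $U(v)$, so we can \emph{refill} at $v$ with
Lemma~\ref{lem:refill}. At most $2s+1$ entries are stored at any time.

Consider two consecutive refills in one phase, at $v$ and then at $v'$. The
slab of $v$ was completed in an earlier phase. The site $v'$ is at least
$s$ positions before $v$, so it lies in a still earlier slab. Hence, when
$v'$ is on top, the slab of $v$ has left the stack for good. We charge the
refill at $v$ to this slab, and the last refill of a phase to that phase.
Nothing is charged twice, so there are at most $2k$ refills. The total time
is $O(k(n + s\log s)) = O(n^2/s + n\log s)$.
\end{proof}

\section{Voronoi Diagrams}
\label{sec:voronoi}

We now want to report each vertex of $\VD(S)$ exactly once. As in the
earlier work, we assume that no four sites lie on a circle; the end of this
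section explains how to drop the assumption. A vertex is represented by its
three nearest sites. We write $C(p)$ for the closed cell of a site $p$, and
$\deg(p)$ for its number of edges.

We use the following standard facts~\cite{BCKO08}. The cells are convex,
and $\sum_p \deg(p) \leq 6n$. Three edges and three cells meet at each
vertex, and each of the three angles is less than $\pi$. The cell of a site
shares an edge with the cell of its nearest neighbor. Finally, the Voronoi
diagram of $m$ sites can be computed deterministically in $O(m\log m)$ time
and $O(m)$ space.

Since the sites have distinct $x$-coordinates, no edge is horizontal. Thus,
every edge has an \emph{upper end}, which is a vertex or lies at infinity,
and every edge at a vertex $v$ either \emph{ascends} or \emph{descends}
from $v$. A vertex $v$ of $C(p)$ is a \emph{peak} of $C(p)$ if both edges
of $C(p)$ at $v$ descend, and a \emph{pit} if both ascend. By convexity, a
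peak is the unique highest point of its cell.

\begin{lemma}\label{lem:peak}
Every vertex of $\VD(S)$ is a peak or a pit of exactly one cell.
\end{lemma}

\begin{proof}
The three angles at the vertex are less than $\pi$, so its edges cannot all
ascend or all descend. Hence, exactly one of the three pairs of edges
consists of two edges of the same kind. The three pairs correspond to the
three cells.
\end{proof}

It therefore suffices to report the peak of every cell that has one. A
second run, with the $y$-axis reversed, then gives the pits.

We split the input array into $k = \lceil n/s \rceil$ \emph{blocks}
$B_0, \dots, B_{k-1}$ of at most $s$ consecutive entries. Our only
subroutine is the clipping step of Banyassady~\etal~\cite{BKM18}, which
yields nearest neighbors as a by-product.

\begin{lemma}\label{lem:clip}
Let $W \subseteq S$ have size $O(s)$. In $O(n\log s)$ time and $O(s)$
space, we can find all edges of $\VD(S)$ between the cells of two sites in
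$W$, with their endpoints, and a nearest neighbor in $S$ for each site in
$W$.
\end{lemma}

\begin{proof}
For $X \subseteq S$ and distinct $p, q \in X$, let $e_X(p,q)$ be the set of
points that have both $p$ and $q$ as nearest sites in $X$. It is empty or
an edge of $\VD(X)$. For $p, q \in W$, the definition gives
\[
  e_S(p,q) \;=\; e_W(p,q) \,\cap\, \bigcap_{j=0}^{k-1} e_{W \cup B_j}(p,q).
\]
We store the $O(s)$ edges of $\VD(W)$. For each $j$ in turn, we compute
$\VD(W \cup B_j)$, sort its edges by their pairs of sites, and intersect
each stored edge with its counterpart, discarding it if there is none or if
nothing is left. Every endpoint keeps the triple of sites that defines it.
This takes $O(s\log s)$ time per block. For each $p \in W$, we also
remember the closest site whose cell was adjacent to that of $p$ in any of
these diagrams. This is a nearest neighbor of $p$ in $S$.
\end{proof}

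The algorithm maintains a set $A$ of at most $s$ \emph{active} sites,
initially empty. Each $p \in A$ has a \emph{guide} $g(p)$, a site whose
cell shares an edge with $C(p)$. We call this edge the \emph{guide edge} of
$p$. Round $t = 0, 1, 2, \dots$ consists of three steps.

\begin{enumerate}
\item Add the next sites of the input to $A$, until $|A| = s$ or the input
  is used up. If $A$ is empty, stop. Give each new site a nearest neighbor
  as its guide, using Lemma~\ref{lem:clip}.
\item Apply Lemma~\ref{lem:clip} to
  $W = A \,\cup\, \{g(p) \mid p \in A\} \,\cup\, B_{t \bmod k}$.
\item For each $p \in A$, consider the edges of $C(p)$ found in Step~2.
  They include the guide edge. Let $v$ be a highest one among their upper
  ends.
  \begin{enumerate}
  \item If $v$ is at infinity, remove $p$ from $A$.
  \item If $v$ is a peak of $C(p)$, report $v$ and remove $p$ from $A$.
  \item Otherwise, an edge of $C(p)$ ascends from $v$. Make the site on its
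    other side the new guide of $p$.
  \end{enumerate}
\end{enumerate}

The three sites of $v$ determine the directions of the edges at $v$. Thus,
we can tell (b) from (c), and find the new guide, in constant time.

\begin{lemma}\label{lem:life}
A site $p$ is active in at most $\min\{\deg(p), k\}$ rounds.
\end{lemma}

\begin{proof}
The site $p$ stays active only in case~(c). There, the old guide edge
reaches no higher than $v$, while the new one ascends from $v$. Hence, no
guide edge of $p$ is used in two rounds, which gives the bound $\deg(p)$.

Next, take an edge of $C(p)$ whose upper end is highest, and let $q$ be the
site on its other side. Among any $k$ consecutive rounds, there is one with
$q \in B_{t \bmod k}$. If $p$ is active in that round, Step~2 finds this
edge. Then no edge of $C(p)$ reaches higher than $v$, so case~(c) is
impossible.
\end{proof}

\begin{theorem}\label{thm:voronoi}
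For every $s \in \{1, \dots, n\}$, the vertices of $\VD(S)$ can be reported
deterministically, each exactly once, in $O((n^2/s)\log s)$ time and $O(s)$
space.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:life}, every site enters $A$ once and leaves it once. If
it leaves in case~(a), its cell has no highest point and thus no peak. If
it leaves in case~(b), we report the only peak of its cell. By
Lemma~\ref{lem:peak}, the two runs together report each vertex exactly
once.

By the first bound in Lemma~\ref{lem:life}, at most
$\sum_p \deg(p)/s \leq 6n/s$ rounds have $s$ active sites. As soon as a
round has fewer, the input is used up, and by the second bound $A$ is empty
within $k$ rounds. Thus, there are $O(n/s)$ rounds. Each takes $O(n\log s)$
time and $O(s)$ space, by Lemma~\ref{lem:clip}.
\end{proof}

The same bounds hold for the edges of $\VD(S)$ and, dually, for those of
the Delaunay triangulation. Unless all sites are collinear, every edge has
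a vertex. We collect the reported vertices in groups of $s$ and apply
Lemma~\ref{lem:clip} to the at most $3s$ sites of each group. This gives
all edges at these vertices. We report an edge when we handle its upper
end, or its lower end if the upper one is at infinity.

Finally, Theorem~\ref{thm:voronoi} remains true with cocircular sites. In
Lemma~\ref{lem:clip}, we then discard edges that shrink to a point. With
each endpoint $v$ of a stored edge, we keep the two leftmost nearest sites
of $v$ and, for both cells of the edge, the site that defines the cell's
other edge at $v$. When two blocks give the same endpoint, we keep the two
leftmost sites overall and, for each cell, the site that gives the smaller
angle. This is correct because every nearest site of $v$ appears in some
block, and it provides all that Step~3 needs. Now, the nearest sites of $v$
lie on a circle, and $v$ is a peak or a pit of $C(p)$ exactly if the two
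neighbors of $p$ on this circle are on different sides of the vertical line
through $p$. This holds for all sites on the circle but the leftmost and
the rightmost. Thus, each vertex is still reported exactly once if, in
case~(b), we report $v$ only when $p$ is the second of its sites from the
left.

\end{document}
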